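\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathcal C}
\newcommand{\N}{\mathbb N}
\newcommand{\tower}{\mathsf{tower}}
\newcommand{\ltp}{\mathrm{ltp}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eq}{\mathrm{eq}}
\renewcommand{\phi}{\varphi}

\title{Elementary first-order model checking for dynamic sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gajarsk\'y, Pilipczuk, Soko{\l}owski, Stamoulis and Toru\'nczyk proved that on classes of bounded elementary tree rank, a first-order sentence $\phi$ can be decided in time $f(|\phi|)\cdot|G|$ with $f$ elementary. We show that on the same classes the answer can be \emph{maintained} under insertions and deletions of edges, deterministically and in worst-case time $f(|\phi|)$ per update. This stronger theorem has an exact converse that needs no complexity assumption: a subgraph-closed class, or a hereditary weakly sparse class, admits elementary update time if and only if it has bounded elementary tree rank. When a tree of depth $d+1$ is excluded as a topological minor, our update time is $(d+2)$-fold exponential, which is optimal under the OMv conjecture. We also determine the subgraph-closed classes on which a pointer machine can maintain a solution to every first-order query in time independent of the graph.
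\end{abstract}

\section{Introduction}

First-order model checking is fixed-parameter tractable on a graph class $\CC$ if one can decide whether $G\in\CC$ satisfies a sentence $\phi$ in time $f(|\phi|)\cdot|G|^{O(1)}$. This holds for nowhere dense classes~\cite{GKS} and, by recent work, for all monadically dependent classes~\cite{DMT}. The function $f$ in these results is not elementary. Frick and Grohe~\cite{FG} showed that it cannot be elementary even on trees, unless $\mathsf{FPT}=\mathsf{AW}[*]$.

Elementary bounds do hold for bounded degree~\cite{FG}, bounded treedepth~\cite{GH} and bounded pathwidth~\cite{Lampis}. Gajarsk\'y, Pilipczuk, Soko{\l}owski, Stamoulis and Toru\'nczyk~\cite{GPSST} unified these cases by the following notion.

\begin{definition}[\cite{GPSST}]
A class $\CC$ has \emph{tree rank} at most $d$ if there is a function $g$ such that, for every $r$, some tree of depth $d+1$ with at most $g(r)$ nodes is not an $r$-shallow topological minor of any graph in $\CC$. If $g$ can be chosen elementary, then $\CC$ has \emph{elementary tree rank} at most $d$.
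\end{definition}

Their main theorem gives time $f(|\phi|)\cdot|G|$, with $f$ elementary, on every class of bounded elementary tree rank. Their converse for monotone (subgraph-closed) classes assumes $\mathsf{FPT}\ne\mathsf{AW}[*]$ and yields only bounded tree rank. It leaves open the classes whose tree rank is bounded but whose elementary tree rank is not.

In this paper we strengthen the algorithm to a fully dynamic one, and show that elementary tree rank is exactly the limit of the strengthened theorem.

\subsection*{Contribution}

Graphs may carry vertex colours. An \emph{update} inserts or deletes an edge, inserts or deletes an isolated vertex, or changes the colours of a vertex. The graph is promised to stay in $\CC$, but no decomposition or host graph is supplied. A \emph{data structure for a formula $\phi(\bar x)$} supports updates and two queries: \emph{test} whether a given tuple satisfies $\phi$, and \emph{find} a tuple satisfying $\phi$ or report that there is none. For a sentence, both queries ask whether it holds. The \emph{update time} is the worst-case time of an update or a query.

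\begin{theorem}\label{thm:main}
Let $\CC$ have bounded elementary tree rank. There is an elementary function $f$ and a deterministic data structure that, given any first-order formula $\phi(\bar x)$, works on $\CC$ with update time $f(|\phi|)$. It uses space $f(|\phi|)\cdot|G|$ and can be initialised on any $G\in\CC$ in time $f(|\phi|)\cdot|G|$.
\end{theorem}

Initialisation followed by one query is the main theorem of~\cite{GPSST}, which our proof does not use. We are not aware of an earlier data structure with update time independent of $|G|$ even for bounded pathwidth, whatever the dependence on $\phi$.

A class is \emph{hereditary} if it is closed under induced subgraphs, and \emph{weakly sparse} if it excludes some $K_{t,t}$ as a subgraph.

\begin{theorem}\label{thm:char}
Let $\CC$ be monotone, or hereditary and weakly sparse. The following are equivalent:
\begin{enumerate}
\item $\CC$ has bounded elementary tree rank;
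\item for some elementary $f$, every sentence $\phi$ has a deterministic data structure on $\CC$ with update time $f(|\phi|)$.
\end{enumerate}
The implication from 2 to 1 holds in the cell-probe model, with unlimited preprocessing and with recolourings as the only updates.
\end{theorem}

We also locate the height of the tower of exponentials.

\begin{theorem}\label{thm:height}
Let $d\ge1$. If $\CC$ excludes a tree of depth $d+1$ as a topological minor, then Theorem~\ref{thm:main} holds with $f(|\phi|)=\tower(d+2,O(|\phi|))$. There is such a class on which deterministic update time $\tower(d+1,o(|\phi|))$ is impossible. On this class, update time $t=\tower(d+2,o(|\phi|))$ with preprocessing time $(t|G|)^{O(1)}$ would refute the OMv conjecture.
\end{theorem}

\paragraph{Constant update time.}
If the dependence on $\phi$ may be arbitrary, the dividing line moves. The \emph{exact $r$-subdivision} of a graph places exactly $r$ new vertices on every edge.

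\begin{theorem}\label{thm:const}
For a monotone class $\CC$, the following are equivalent:
\begin{enumerate}
\item for every $r\ge0$ there is a tree whose exact $r$-subdivision is not in $\CC$;
\item every first-order formula has a deterministic pointer-machine data structure on $\CC$ with constant update time.
\end{enumerate}
\end{theorem}

\begin{example}
The word ``exact'' matters. Take all subgraphs of rooted trees in which every node with two or more children is at distance $\lfloor i\sqrt2\rfloor$ from the root, for some $i\in\N$. Every tree is a $1$-shallow topological minor of such a graph. However, irrational rotations are minimal, so arithmetic progressions of any fixed difference in $\{\lfloor i\sqrt2\rfloor: i\in\N\}$ have bounded length. Hence the class satisfies condition 1.
\end{example}

\subsection*{Discussion}

\paragraph{Related work.}
Constant update time was known for first-order logic on graphs of bounded degree, by Berkholz, Keppeler and Schweikardt~\cite{BKS}. Their triply exponential bound corresponds to $d=1$ in Theorem~\ref{thm:height}. It was also known for monadic second-order logic on graphs of bounded treedepth, by Dvo\v r\'ak, Kupec and T\r uma~\cite{DKuT}. On classes of bounded expansion, Dvo\v r\'ak, Kr\'al' and Thomas~\cite{DKT} achieve constant update time when all edges come from a host graph fixed in advance. For unrestricted updates on such classes, Dvo\v r\'ak and T\r uma~\cite{DT} count induced subgraphs in polylogarithmic amortised time; see~\cite{BNPZ} for recent work on domination and independence. Vigny~\cite{Vigny} obtains update time $O(n^\varepsilon)$ on classes of low degree.

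\paragraph{Origin of the techniques.}
Our layering is a variant of the vertex rankings of Gajarsk\'y and McCarty~\cite{GM}. Evaluating a formula on a few representatives of each type is an idea of Gajarsk\'y, Gorsky and Kreutzer~\cite{GGK}, also used in~\cite{GPSST}. Local types come from~\cite{GPPT}, and Lemma~\ref{lem:swap} is a version of a lemma of Dreier, M\"ahlmann and Siebertz~\cite{DMS}. The lower bounds combine the tree encodings of~\cite{FG} with the marked ancestor bound of~\cite{AHR}, which was applied to dynamic query evaluation in~\cite{ABMN}. Theorem~\ref{thm:const} uses the fraternal augmentations of Ne\v set\v ril and Ossona de Mendez~\cite{NO} in the manner of~\cite{DT}, together with a recent lower bound for orienting forests~\cite{Orient}.

\section{Proof overview}

In Section~\ref{sec:layers} we peel the graph in $d$ rounds. Each round removes the vertices that reach few remaining vertices by short walks through the part already removed. A vertex surviving all rounds would be the root of a forbidden subdivided tree. Since there are only $d$ rounds, an update changes the level of boundedly many vertices.

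We cannot store the type of every vertex, because one update may change all of them. Instead, in Section~\ref{sec:mc}, we select representatives in $d$ stages. The candidates of stage $i$ are the vertices of level $i$ and the survivors of stage $i-1$. We group them by their local type in the first $i$ layers, treating higher vertices as individually named, and a bounded number from each group survive. The key fact is that every ball in the first $i$ layers contains boundedly many candidates. So an update affects few candidates. It also follows that local types have short descriptions, so each stage costs only one exponential.

For the lower bounds in Section~\ref{sec:lower}, we encode a relation on $N$ elements in a subdivided tree, so that a very short formula can read it. Here $N$ is a tall tower in the length of the formula. A lower bound that is roughly logarithmic in $N$ is therefore non-elementary in the formula. Section~\ref{sec:const} proves Theorem~\ref{thm:const}.

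\section{Preliminaries}

\paragraph{Graphs.}
We write $|G|$ for the number of vertices. The \emph{depth} of a rooted tree counts the nodes on a longest root-to-leaf path, and $T^h_k$ is the complete $k$-ary tree of depth $h$. A \emph{${\le}r$-subdivision} places at most $r$ new vertices on each edge; the original vertices are \emph{principal}. A graph is an \emph{$r$-shallow topological minor} of $G$ if one of its ${\le}r$-subdivisions is a subgraph of $G$.

\paragraph{Elementary functions.}
Let $\tower(0,x)=x$ and $\tower(h+1,x)=2^{\tower(h,x)}$. Each function $\tower(h,\cdot)$ is elementary, and every elementary function is bounded by one of them.

\paragraph{Logic.}
For tuples in a coloured graph, $\bar a\equiv_k\bar b$ means that they satisfy the same formulas of quantifier rank at most $k$. Equivalently, Duplicator wins the $k$-round Ehrenfeucht--Fra\"iss\'e game from this position. Distance at most $2^k$ is expressible with quantifier rank $k$.

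\paragraph{Models of computation.}
A word has $O(\log n+\log t)$ bits, where $n$ bounds the number of vertices and $t$ is the update time. The cell-probe model charges only for reading and writing words.

A pointer machine has boundedly many registers, and records that hold boundedly many pointers along with other data. Each vertex is represented by a fixed record, and vertices are input and output as pointers to these records. Existing records can be reached only by following pointers. Our data structures use linked records and arithmetic on words, so they run both on a word RAM and on a pointer machine.

\paragraph{Dictionaries.}
The next lemma replaces hashing. A \emph{clique} of a digraph is a set in which every two vertices are joined by an arc in at least one direction.

\begin{lemma}\label{lem:dict}
Let a digraph $D$ and a set of keys change in batches. Suppose that between batches $D$ has out-degree at most $m$ and every key is a clique of $D$. We can store a record for each key so that a batch of $s$ arc changes, key insertions, key deletions and lookups takes time $s^{O(1)}2^{m^{O(1)}}$, with lookups answered immediately.
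\end{lemma}

\begin{proof}
The empty key is stored separately. A nonempty key $K$ has at most $2m+1$ elements, and $D[K]$ has a unique source strong component. Call its vertices the \emph{roots} of $K$, and link the record of $K$ into a list at each root. All of $K$ is reachable from a root within $D[K]$, so each list has length $2^{m^{O(1)}}$.

To look up $K$, scan the lists at its elements and a temporary list of the keys inserted in this batch. At the end of the batch, recompute the roots of the new keys and of the keys listed at an end of a changed arc. Any other key keeps its roots, since no arc incident with its source component has changed.
\end{proof}

\section{Layerings}\label{sec:layers}

Fix integers $d,R\ge1$ and $z\ge2$, and put
\[
m_0=0,\qquad m_i=z(m_{i-1}+1)^R,\qquad w=(m_d+1)^R .
\]
Then $2^d\le w\le(2z)^{(R+1)^d}$.

Let $U_0=V(G)$. For $1\le i\le d$ and $v\in U_{i-1}$, let $S_i(v)$ consist of all $u\in U_{i-1}$ joined to $v$ by a walk of length between $1$ and $R$ with no internal vertex in $U_{i-1}$. We allow $u=v$. Define
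\[
U_i=\{v\in U_{i-1}:|S_i(v)|>m_i\},\qquad L_i=U_{i-1}\setminus U_i .
\]
A vertex $v\in L_i$ has \emph{level} $\ell(v)=i$, and we write $S(v)=S_i(v)$. Vertices of $U_d$, if any, have level $d+1$.

A walk is \emph{ascending} if no vertex on it has a higher level than the last one. Cut an ascending walk of length at most $R$ at every vertex whose level is at least that of all earlier vertices. This gives a \emph{chain} $x_0,\dots,x_p$ with $x_{j+1}\in S(x_j)$, provided all vertices but the last have level at most $d$. Conversely, the walks witnessing a chain concatenate to an ascending walk. Counting chains gives:
\begin{itemize}
\item[$(*)$] For $i\le d$, the ascending walks of length at most $R$ from a given vertex, on which all vertices but the last have level at most $i$, have at most $(m_i+1)^R\le w$ different ends.
\end{itemize}

\begin{lemma}\label{lem:empty}
If a tree $T$ of depth $d+1$ with $R|T|\le z$ is not an $(R-1)$-shallow topological minor of $G$, then $U_d=\emptyset$.
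\end{lemma}

\begin{proof}
Suppose $U_d\ne\emptyset$. We build a subdivision of $T$ from the root down, placing the nodes at distance $j$ from the root in $U_{d-j}$. Let $X$ be the set of vertices used so far, so $|X|\le z$. Suppose the node placed at $v\in U_i$, where $i\ge1$, needs another child.

Fix a witnessing walk for each $u\in S_i(v)$. Say that $x\in X$ \emph{spoils} $u$ if $x=u$ or $x$ is internal to this walk. A vertex of $U_{i-1}$ spoils only itself. By $(*)$, any other vertex spoils at most $(m_{i-1}+1)^R$ vertices. So at most $m_i<|S_i(v)|$ vertices are spoiled. Place the child at an unspoiled vertex, and shorten its walk to a path.
\end{proof}

From now on assume $U_d=\emptyset$. Let $D_S$ be the digraph with an arc from $v$ to every other vertex of $S(v)$. Its out-degree is at most $w$. If $u\in S_i(v)$ and $\ell(v)\le\ell(u)$, then $u\in S(v)$, by the same walk. Hence
\begin{equation}\label{eq:clique}
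u\in S_i(v)\quad\Longrightarrow\quad\{u,v\}\text{ is a clique of }D_S .
\end{equation}

\begin{lemma}\label{lem:layers}
Suppose $U_d=\emptyset$ at all times. In time $2^{w^{O(1)}}$ per update we can maintain all levels, all sets $S(v)$, and the length of a shortest witnessing walk for each $u\in S(v)$. In particular, an update changes at most $2^{w^{O(1)}}$ levels.
\end{lemma}

\begin{proof}
For $u,v\in U_{i-1}$, let $P_i(u,v)\in\mathbb Z[\xi]/(\xi^{R+1})$ count, by length, the walks of positive length from $u$ to $v$ with no internal vertex in $U_{i-1}$. For other pairs let $P_i(u,v)=0$. Each coefficient fits in $O(R)$ words. The matrix $P_i$ is symmetric, $S_i(v)$ is the support of its row $v$, and $v\in U_i$ exactly when this row has more than $m_i$ nonzero entries. Cutting walks at their visits to $L_i$ gives, for $u,v\in U_i$,
\begin{equation}\label{eq:walks}
P_{i+1}(u,v)=\sum_{p=1}^{R}\ \sum_{\substack{x_0=u,\ x_p=v\\ x_1,\dots,x_{p-1}\notin U_i}}\ \prod_{j=1}^pP_i(x_{j-1},x_j).
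\end{equation}
Keep one record for each pair with some nonzero $P_i(u,v)$, using \eqref{eq:clique} and Lemma~\ref{lem:dict}. Keep each row as a doubly linked list of these records, together with its length.

After an update we compute the changes to $P_1,\dots,P_d$ in order, collect them in a log, and write them at the end. At most one pair changes in $P_1$. Suppose at most $s$ pairs change in $P_i$, where $s\ge1$. Then at most $2s$ vertices enter or leave $U_i$. A vertex outside the old or the new $U_i$ has at most $m_i+s$ nonzero entries in both versions of its row, so we can read both from the stored row and the log.

Call a pair \emph{dirty} if its entry changes, or if its entry is nonzero and it contains a vertex entering or leaving $U_i$. There are at most $s+2s(m_i+s)$ dirty pairs. Every nonzero term of \eqref{eq:walks} that appears, disappears or changes uses a dirty pair. The old and new nonzero terms using a given pair can be listed by extending it in both directions. We extend only from vertices outside $U_i$, so there are $w^{O(1)}$ such terms.

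Subtracting the old terms and adding the new ones gives the changes to $P_{i+1}$, of which there are at most $s^2w^{O(1)}$. Over all $i$ there are $w^{2^{O(d)}}\le2^{w^{O(1)}}$ changes, and the time bound follows.
\end{proof}

\section{Model checking}\label{sec:mc}

We prove the following quantitative form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:quant}
Let $d\ge1$, $q=|\phi|$ and $R=2^{q+2}$. Suppose some tree of depth $d+1$ with at most $k$ nodes is never an $(R-1)$-shallow topological minor of $G$. Given $\phi$, $d$ and $k$, there is a deterministic data structure for $\phi$ with update time
\[
t=\tower\bigl(d,\ (2Rk)^{O(q(R+1)^d)}\bigr),
\]
and with space and initialisation time $t\cdot|G|$.
\end{theorem}

Throughout the section, $r=2^{q+1}=R/2$, and we use the layering with $z=Rk$. Lemma~\ref{lem:empty} gives $U_d=\emptyset$. We ignore colours that do not occur in $\phi$. Note that $d,q\le w$.

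\subsection{Local types}

For a nonempty tuple $\bar a$ in a coloured graph, let $\ltp_0(\bar a)$ be its atomic type, which lists its equalities, adjacencies and colours. For $j\ge1$ let
\[
\ltp_j(\bar a)=\Bigl(\ltp_0(\bar a),\ \{\ltp_{j-1}(\bar ab):\dist(\bar a,b)\le2^{j-1}\}\Bigr).
\]
By induction, $\bar a\equiv_j\bar b$ implies $\ltp_j(\bar a)=\ltp_j(\bar b)$. The type $\ltp_q(a)$ depends only on the ball of radius $2^q-1$ around $a$.

\begin{lemma}\label{lem:swap}
If $\ltp_q(u)=\ltp_q(v)$, and $u,v$ are at distance more than $r$ from each other and from $\bar a$, then $\bar au\equiv_q\bar av$.
\end{lemma}

\begin{proof}
We show by induction on $j$ that $\bar a\bar u\bar v\equiv_j\bar a\bar v\bar u$ whenever
\[
\ltp_j(\bar u)=\ltp_j(\bar v),\qquad\dist(\bar u,\bar v)>2^{j+1},\qquad\dist(\bar a,\bar u\bar v)>2^j .
\]
For $j=0$ the three tuples are disjoint and non-adjacent, so the claim holds. Let $j\ge1$. By symmetry, assume Spoiler plays $x$ on the left. If $\dist(\bar u,x)\le2^{j-1}$, answer with a vertex $y$ such that $\dist(\bar v,y)\le2^{j-1}$ and $\ltp_{j-1}(\bar ux)=\ltp_{j-1}(\bar vy)$. The induction hypothesis applies to $\bar a$, $\bar ux$, $\bar vy$. The case $\dist(\bar v,x)\le2^{j-1}$ is symmetric. Otherwise answer with $x$, and apply the hypothesis to $\bar ax$, $\bar u$, $\bar v$.
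\end{proof}

\subsection{Candidates}

For $1\le i\le d$, let $G_i$ be $G-U_i$ with one extra colour for each $u\in U_i$, marking the neighbours of $u$. Thus $G_d=G$. Let $B_i(a)$ be the ball of radius $r$ around $a$ in $G_i$, taken to be empty if $a\in U_i$. For a tuple $\bar a$, let $B_i(\bar a)$ be the union of the balls of its entries.

For $a\notin U_i$, let $\partial_i(a)$ be the set of vertices of $U_i$ that have a neighbour within distance $r-1$ of $a$ in $G_i$. By $(*)$ it has at most $w$ elements. Concatenating two walks at $a$ shows that
\begin{equation}\label{eq:boundary}
s\in\partial_i(a)\quad\Longrightarrow\quad\partial_i(a)\subseteq S_{i+1}(s).
\end{equation}
The \emph{label} of $a$ at stage $i$ is the pair $\lambda_i(a)=(\partial_i(a),\ltp_q(a))$, where the type is taken in $G_i$. The only extra colours it mentions are those of vertices in $\partial_i(a)$.

Let $\alpha$ be a sufficiently large absolute constant, and put
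\[
c_1=w,\qquad c_{i+1}=2^{c_i^{\alpha q}},\qquad K_i=(q+1)c_i+1 .
\]
We define \emph{candidates} $C_i$ and \emph{survivors} $A_i$. Let $A_0=\emptyset$ and $C_i=A_{i-1}\cup L_i$. Split $C_i$ into \emph{groups} according to $\lambda_i$. The set $A_i$ contains $K_i$ arbitrary members of each group, or the whole group if it is smaller. Write $N_i(\bar a)=C_i\cap B_i(\bar a)$ and $N_{\le i}(\bar a)=\bigcup_{j\le i}N_j(\bar a)$.

\begin{lemma}\label{lem:cand}
For every choice of survivors and every $1\le i\le d$, the following hold.
\begin{enumerate}
\item $|N_i(a)|\le c_i$ for every vertex $a$.
\item For every tuple $\bar a$ of length at most $q$ in $G_i$ and every vertex $b$ of $G_i$, there is $b'\in A_i\cup N_{\le i}(\bar a)$ with $\bar ab\equiv_q\bar ab'$ in $G_i$.
\item In the recursion defining $\ltp_q(a)$ in $G_i$, it suffices to extend each tuple $\bar a$ by vertices of $N_{\le i}(\bar a)$.
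\item For every set $Z$ of at most $w$ vertices, there are at most $\Lambda_i=2^{c_i^{O(q)}}$ different labels $\lambda_i(a)$ with $\partial_i(a)\subseteq Z$. The hidden constant does not depend on $\alpha$.
\end{enumerate}
Moreover, $|A_d|\le c_{d+1}$.
\end{lemma}

\begin{proof}
We use induction on $i$.

(1) A path in $G_i$ that ends in $L_i$ is ascending. So $|L_i\cap B_i(a)|\le w$ by $(*)$, which settles $i=1$. Let $i>1$ and $c\in A_{i-1}\cap B_i(a)$, and take a path of length at most $r$ from $a$ to $c$ in $G_i$. If it avoids $L_i$, then $c\in N_{i-1}(a)$. Otherwise let $s$ be its last vertex in $L_i$. Then $s\in\partial_{i-1}(c)$, so \eqref{eq:boundary} gives $\partial_{i-1}(c)\subseteq S_i(s)=S(s)$. There are at most $w$ choices of $s$. For each of them there are at most $\Lambda_{i-1}$ choices of $\lambda_{i-1}(c)$, and for each label at most $K_{i-1}$ survivors. Therefore
\[
|N_i(a)|\le w+c_{i-1}+w\Lambda_{i-1}K_{i-1}\le c_i .
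\]

(2) For $j=\ell(b),\dots,i$ in turn we do the following, keeping $b\in C_j$ at the start of step $j$. If $b\in B_j(\bar a)$, then $b\in N_j(\bar a)$ and we stop. Otherwise, if $b\in A_j$, we go on to the next step. In the remaining case the group of $b$ has $K_j$ survivors. By (1), one of them, say $b'$, lies outside $B_j(\bar ab)$.

Lemma~\ref{lem:swap} gives $\bar a'b\equiv_q\bar a'b'$ in $G_j$, where $\bar a'$ consists of the entries of $\bar a$ outside $U_j$. In $G_i$, Duplicator follows this strategy outside $U_j$ and copies every move made in $U_j$. This wins, because the colours of $G_j$ record adjacency to each vertex of $U_j$. So $\bar ab\equiv_q\bar ab'$ in $G_i$, and we replace $b$ by $b'\in A_j$. If we never stop, we end in $A_i$.

(3) The tuples being extended have length at most $q$. If $b$ is within distance $2^{j-1}$ of $\bar a$, where $j\le q$, then so is the vertex $b'$ from (2), and $\ltp_{j-1}(\bar ab)=\ltp_{j-1}(\bar ab')$. If $b'\in A_i$, the distance bound puts it in $N_i(\bar a)$.

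(4) By (1) and (3), the local type is determined by a tree with $q+1$ levels and branching at most $dqc_i$, whose nodes carry atomic types. These involve at most $q+1$ vertices, the colours of $\phi$, and the colours of vertices in $Z$. So, given $Z$, a label is described by $c_i^{O(q)}$ bits.

Finally, all sets $\partial_d(a)$ are empty, so $|A_d|\le\Lambda_dK_d\le c_{d+1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quant}}

\paragraph{What is stored.}
We maintain the layering by Lemma~\ref{lem:layers}. Let $W(a)$ be the set of ends of ascending walks of length at most $r$ from $a$, including $a$ itself. By following chains we can compute $W(a)$, with the lengths of shortest such walks, in time $w^{O(1)}$. The set $\partial_i(a)$ is obtained from the chains in which only the last vertex lies in $U_i$. Every edge is recorded in $S(v)$ for an end $v$ of lowest level, so atomic types in $G_i$ are available too.

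Distances up to $r$ in $G_i$ can also be computed. Indeed, a shortest path from $a$ to $b$ splits, at a vertex of highest level, into two ascending walks ending in $(W(a)\cap W(b))\setminus U_i$.

For each stage $i$ we store two further things.
\begin{itemize}
\item Every candidate $c\in C_i$ is \emph{registered} in a list at each vertex of $W_i(c)=(W(c)\setminus U_i)\cup\partial_i(c)$.
\item Every nonempty group stores its label, a list of its survivors and a list of its other members. Adding or removing a member changes $A_i$ in at most two elements. By \eqref{eq:clique} and \eqref{eq:boundary}, the first component of a label is a clique of $D_S$. We use it as a key in Lemma~\ref{lem:dict}. At most $\Lambda_i$ groups share a key.
\end{itemize}
All lists are doubly linked, and each candidate points to its entries.

The list at a vertex $u\notin U_i$ is contained in $N_i(u)$, so it has at most $c_i$ entries. We compute $N_i(a)$ by scanning the lists at $W(a)\setminus U_i$ and checking distances. By Lemma~\ref{lem:cand}(3), a label $\lambda_i(a)$ can then be computed, and compared with another, in time $c_i^{O(q)}$. This uses only the layering and the registrations of stages $1,\dots,i$.

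\paragraph{Updates.}
Let $X$ consist of the vertices named in the update and those whose level changes. We repair the stages $i=1,\dots,d$ in order. Call a vertex $c$ \emph{stale} at stage $i$ if
\begin{enumerate}
\item[(a)] it enters or leaves $C_i$; or
\item[(b)] it belongs to the old $N_i(x)$ for some $x\in X$; or
\item[(c)] it belongs to the old $C_i$, and some vertex of the old $\partial_i(c)$ leaves $U_i$.
\end{enumerate}
Suppose a candidate $c$ is not stale. Its old ball $B_i(c)$ avoids $X$, so the vertices of this ball keep their levels, colours and neighbours. Also, the old $\partial_i(c)$ stays in $U_i$. By induction on the distance from $c$, both $B_i(c)$ and $\partial_i(c)$ are unchanged. Hence so are $W_i(c)$ and $\lambda_i(c)$.

We now find the stale vertices and bound their number $e_i$, with $e_0=0$. Those of kind (a) are known from $X$ and the changes to $A_{i-1}$, and there are at most $|X|+4e_{i-1}$ of them. There are at most $|X|c_i$ of kind (b). We list these for all stages at the outset: update the layering to learn $X$, undo this, compute the old sets $N_i(x)$, and redo it.

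Those of kind (c) form the old lists at the vertices $u$ that leave $U_i$. A list at a vertex of $U_i$ may be long in general, but these lists are short. Indeed, let $c$ be on the list at $u$ and not of kind (a) or (b). Its old path to $u$ of length at most $r$ meets $X$ only in $u$, so this path lies in the new $G_i$. Thus $c$ belongs to the new $N_i(u)$. The earlier stages are already repaired, so Lemma~\ref{lem:cand}(1) bounds this set by $c_i$. Altogether,
\[
e_i\le4e_{i-1}+|X|(1+2c_i).
\]

To repair stage $i$, remove the stale vertices from their lists and groups. Register all those that belong to the new $C_i$. Then compute their labels and add them to their groups. Since $|X|\le2^{w^{O(1)}}\le c_2$, the whole update takes time $c_{d+1}^{O(q)}$.

\paragraph{Queries.}
Evaluate $\phi$ recursively. When the variables assigned so far have values $\bar a$, let the next quantifier range over $A_d\cup N_{\le d}(\bar a)$ only. This is correct by Lemma~\ref{lem:cand}(2). To find a satisfying tuple, choose the values of the free variables in the same way. Either query takes time $c_{d+1}^{O(q)}$.

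\paragraph{The bound.}
Let $y_i=c_i^{\beta q}$ for a large constant $\beta$. Then $\log_2y_{i+1}=\beta q\,c_i^{\alpha q}\le y_i$, so $y_{d+1}\le\tower(d,w^{\beta q})$. With $w\le(2Rk)^{(R+1)^d}$ this gives the stated update time. The space is $c_{d+1}^{O(1)}$ per vertex. To initialise, insert the vertices and then the at most $w|G|$ edges one at a time; subgraphs of $G$ also satisfy the hypothesis. This proves Theorem~\ref{thm:quant}.\qed

\medskip
If $\CC$ has elementary tree rank at most $d$, then $k$ can be taken elementary in $q$, which proves Theorem~\ref{thm:main}. If $\CC$ excludes a tree of depth $d+1$ as a topological minor, then $k$ is a constant and $t=\tower(d+2,O(q))$. This is the upper bound in Theorem~\ref{thm:height}.

\section{Lower bounds}\label{sec:lower}

In the \emph{existential marked ancestor problem}, a rooted tree is given in advance. The operations mark a node, unmark a node, or ask whether a node has a marked ancestor.

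\begin{theorem}[Alstrup, Husfeldt and Rauhe~\cite{AHR}]\label{thm:ahr}
Every deterministic cell-probe data structure for this problem on $N$-node trees, with words of $O(\log N)$ bits and arbitrary preprocessing, needs $\Omega(\log N/\log\log N)$ probes per operation in the worst case.
\end{theorem}

\subsection{Encoding relations in forests}

In this subsection, formulas speak about coloured rooted forests through the parent relation. A \emph{code of size $N$} is a family of $N$ coloured rooted trees, each with at most $N$ nodes, together with a formula $\eq(x,y)$. Whenever the subtrees at $x$ and $y$ are copies of members of the family, $\eq(x,y)$ must hold exactly when they are copies of the same member. Colours not used by the code are ignored.

From a code of size $M\ge5$ we obtain its \emph{power code}, of size $2^M$, by attaching each subset of the family below a new root. The new trees are one level deeper and have at most $1+M^2\le2^M$ nodes. The new formula says that each child of $x$ is $\eq$-related to a child of $y$, and conversely. It is longer by a constant factor.

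Given a code of size $N$ and a relation $\rho\subseteq[N]^2$, define a forest $F_\rho$. For each $a\in[N]$ it has a copy of the $a$th tree, with root $v_a$. For each $(a,b)\in\rho$ it has a new root with two children, coloured \emph{first} and \emph{second}, which are the roots of copies of the $a$th and the $b$th tree. The nodes $v_a$, and no others, may be coloured red or blue, or both.

Let $\psi$ say that there are a red $x$, a blue $y$, and siblings $x',y'$ coloured first and second, such that $\eq(x,x')$ and $\eq(y,y')$. Then
\begin{equation}\label{eq:psi}
F_\rho\models\psi\iff\text{some }(a,b)\in\rho\text{ has $v_a$ red and $v_b$ blue.}
\end{equation}
If $\rho$ is the ancestor relation of an $N$-node tree, a data structure for $\psi$ solves the marked ancestor problem with constant overhead. Marked nodes are red, and the queried node is made blue for the duration of the query.

The next lemma places such forests inside graphs of the class.

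\begin{lemma}\label{lem:host}
For every hereditary weakly sparse class $\CC$ there is an integer $\gamma$ with the following property. Let $F$ be a rooted tree of depth at most $h$, and let $k\ge((r+2)|F|)^\gamma$. If $T^h_k$ is an $r$-shallow topological minor of a graph in $\CC$, then some $G\in\CC$ has a spanning ${\le}r$-subdivision $F'$ of $F$ such that every edge of $G$ joins an ancestor and a descendant in $F'$.
\end{lemma}

\begin{proof}
Say $\CC$ excludes $K_{t,t}$, and let $G_0\in\CC$ contain a ${\le}r$-subdivision of $T^h_k$. Embed $F$ in $T^h_k$ from the root down, sending the children of each node to distinct random children of its image. This determines a subdivision $F'\subseteq G_0$.

A \emph{position} is a pair $(v,j)$, where $v$ is a non-root node of $F$ and $0\le j\le r$. It denotes the vertex reached by going $j$ steps up from $v$ in $F'$, stopping early just below the principal parent of $v$. Any two incomparable vertices of $F'$ are denoted by positions $(v,j)$ and $(v',j')$ with $v,v'$ incomparable.

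Fix two such positions, and condition on the image of the lowest common ancestor of $v$ and $v'$. For each of the $k$ branches $\beta$ below this image, sample $x_\beta$ from the distribution of the first position, conditioned on lying in $\beta$. Sample $y_\beta$ likewise for the second position, with all samples independent. The two positions are distributed as $(x_\beta,y_{\beta'})$ for a uniformly random pair $\beta\ne\beta'$.

By the K\H ov\'ari--S\'os--Tur\'an theorem~\cite{KST}, the at most $2k$ sampled vertices span $O(k^{2-1/t})$ edges. So the two positions are adjacent with probability $O(k^{-1/t})$. There are at most $((r+1)|F|)^2$ pairs of positions. For large $\gamma$, some embedding therefore has no adjacent incomparable vertices, and we take $G=G_0[V(F')]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:char}}

Theorem~\ref{thm:main} gives one implication. For the other, note that a monotone class is hereditary, and if it is not weakly sparse then it contains all forests. So it suffices to refute condition 2 for a hereditary weakly sparse class $\CC$ of unbounded elementary tree rank. Suppose the update time is at most $\tower(s,|\phi|)$.

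Let $h$ be large, and put $N(r)=\tower(h,r+5)$. The size of $T^{h+4}_{N(r)^{5\gamma}}$ is an elementary function of $r$. Hence for some $r$ this tree is an $r$-shallow topological minor of a graph in $\CC$. Fix this $r$, and let $N=N(r)$.

The stars with $0,\dots,r+4$ leaves form a code of size $r+5$ whose formula has length polynomial in $r$. Taking the power code $h$ times gives a code of size $N$ and depth at most $h+2$, with a formula of length $2^{O(h+r)}$. Let $\rho$ be the ancestor relation of any $N$-node tree, and add a common root to $F_\rho$. The resulting tree $F$ has depth at most $h+4$ and at most $N^4$ nodes. Lemma~\ref{lem:host} gives $G\in\CC$ and $F'$, with $|G|\le N^5$.

Give $G$ the colours of $F$, a colour for the principal vertices, and one colour for each depth in $F'$. A vertex is the parent of another in $F'$ exactly when they are adjacent in $G$ and its depth is smaller by one. So the parent relation of $F$ is defined in $G$ by a formula of length polynomial in $h+r$. Thus $\psi$ translates to a sentence $\phi$ about $G$ of length $2^{O(h+r)}$.

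If $h$ is large enough compared with $s$, then whatever $r$ is,
\[
\tower(s,|\phi|)\le\tower(s+1,O(h+r))\le\tower(h-2,r+5)=\log_2\log_2N .
\]
So the marked ancestor problem on $N$ nodes can be solved with $O(\log\log N)$ probes per operation and words of $O(\log N)$ bits. Since $N\to\infty$ as $h\to\infty$, this contradicts Theorem~\ref{thm:ahr}.\qed

\subsection{Proof of the lower bounds in Theorem~\ref{thm:height}}

Let $\mathcal F_d$ be the class of forests that can be rooted so that every root-to-leaf path has at most $d-1$ nodes with more than two children. It excludes $T^{d+1}_4$ as a topological minor. Indeed, in a subdivision of this tree, at most one of the four paths from a principal vertex to its children starts upwards in the forest. Following downward paths, we would meet $d$ vertices of degree at least four on one root-to-leaf path.

Let $p\ge1$. Take the complete binary tree whose leaves are at distance $2^p$ from the root, with children coloured left and right, and assign a bit to each leaf in every possible way. This gives $\tower(3,p)$ trees. Let $\sigma_0(x,x',y,y')$ say that $x'$ and $y'$ are children of $x$ and $y$ on the same side. Let $\sigma_{j+1}(x,x',y,y')$ be
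\[
\exists x''y''\ \forall\bar u\ \Bigl(\bigl(\bar u=(x,x'',y,y'')\lor\bar u=(x'',x',y'',y')\bigr)\to\sigma_j(\bar u)\Bigr).
\]
Then $\sigma_j$ says that $x'$ and $y'$ are reached from $x$ and $y$ by the same sequence of $2^j$ downward steps. Let $\eq(x,y)$ say that $x'$ and $y'$ have the same bit whenever $\sigma_p(x,x',y,y')$ holds. With variables reused, it has length $O(p)$.

Taking the power code $d-1$ times gives a code of size $\tower(d+2,p)$ whose trees have $\tower(d+1,p)^{O(1)}$ nodes. Every forest $F_\rho$ lies in $\mathcal F_d$. Colouring nodes by depth modulo $3$ makes the parent relation definable, so $\psi$ becomes a sentence about graphs of length $O_d(p)$. With $N=\tower(d+2,p)$ we have $\log_2N=\tower(d+1,p)$. Hence Theorem~\ref{thm:ahr} rules out update time $\tower(d+1,o(p))$.

For the last claim, consider the following problem. A Boolean $N\times N$ matrix $M$ is given, and then $N$ pairs $(u,v)$ of vectors arrive. The Boolean product $u^{\mathsf T}Mv$ must be output before the next pair arrives. Henzinger, Krinninger, Nanongkai and Saranurak~\cite{HKNS} showed that their OMv conjecture rules out total time $O(N^{3-\varepsilon})$ for every $\varepsilon>0$, even after polynomial preprocessing of $M$.

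Take the least $p$ with $\tower(d+2,p)\ge N$, keep $N$ trees of the code, and let $\rho$ be the support of $M$. Since $N>\tower(d+2,p-1)$, both the size of these trees and any quantity $\tower(d+2,o(p))$ are $N^{o(1)}$. By \eqref{eq:psi}, each pair $(u,v)$ is handled by $N$ recolourings and one query. Update time $\tower(d+2,o(|\phi|))$ would therefore give total time $N^{2+o(1)}$ after polynomial preprocessing.\qed

\section{Constant update time}\label{sec:const}

We now prove Theorem~\ref{thm:const}. In this section, ``bounded'' and ``constant'' allow any dependence on $\CC$ and the formula, and ``maintain'' means in constant worst-case time per update.

\subsection{Proof of implication $(1)\to(2)$}

A graph $H$ on $V(G)$ is \emph{routed} if we maintain a family of paths of bounded length in $G$ whose pairs of ends are the edges of $H$, with every vertex internal to boundedly many of the paths.

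Suppose $H$ is routed and we maintain such a family of paths in $H$. Then adding to $H$ the edges between their ends gives a routed graph. Indeed, the paths of length at least two use each edge of $H$ boundedly often, so we can expand them to walks in $G$ and shorten these to paths.

\begin{lemma}\label{lem:orient}
For a routed graph $H$ we can maintain one path for each edge, and an orientation of bounded out-degree.
\end{lemma}

\begin{proof}
Keep for each edge the list of its paths, and choose the first. These lists are found by Lemma~\ref{lem:dict}, applied to the orientation constructed below. Let $H_\lambda$ consist of the edges whose chosen path has length $\lambda$. It suffices to orient each $H_\lambda$.

Let $T$ be a tree, of depth $h\ge2$, whose exact $(\lambda-1)$-subdivision is not in $\CC$. Suppose each vertex is internal to at most $c$ paths, and let $K>(c+1)\lambda|T|$. Then $H_\lambda$ has no subgraph $T^h_K$. Otherwise we could build the exact subdivision of $T$ in $G$ greedily from the root. Indeed, when a node needs another child, each other vertex used so far rules out at most $c+1$ of its $K$ child edges.

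So Lemmas~\ref{lem:empty} and~\ref{lem:layers} apply to $H_\lambda$ with $R=1$. We process deletions from $H_\lambda$ before insertions, so that the intermediate graphs also exclude $T^h_K$. Orient each edge towards the end of higher level, breaking ties by vertex names. The out-neighbours of $v$ lie in $S(v)$. Each reversed edge is an old or new out-edge of a vertex whose level changed, so these edges are found in constant time.
\end{proof}

A \emph{routed structure} is a maintained structure on $V(G)$ with unary predicates, unary functions and constants, such that all pairs $\{v,f(v)\}$ with $f(v)\ne v$ are edges of one routed graph. The empty graph is trivial to handle, so we assume $V(G)\neq\emptyset$.

\begin{lemma}\label{lem:skolem}
For every routed structure and quantifier-free formula $\psi(\bar x,y)$, there are a routed expansion and finitely many terms $t_j(\bar x)$ such that $\exists y\,\psi(\bar x,y)$ is at all times equivalent to $\bigvee_j\psi(\bar x,t_j(\bar x))$.
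\end{lemma}

\begin{proof}
Let $k$ be the number of subterms of $\psi$, counting $y$. Let $D_0$ be an orientation of the routed graph of the structure, given by Lemma~\ref{lem:orient}. Given $D_j$, join every two out-neighbours of each vertex. The resulting graph is routed. Orient it, and add these arcs to $D_j$ to obtain $D_{j+1}$, allowing opposite arcs. Put $D=D_{k^2}$.

Label each vertex $v$ with its predicates and with the set of functions fixing it. Label each arc $(u,v)$ of $D$ with the sets $\{f:f(u)=v\}$ and $\{f:f(v)=u\}$.

\emph{Patterns.}
A \emph{pattern} is a labelled digraph $P$ on at most $k$ vertices in which any two out-neighbours of a vertex are adjacent. A \emph{piece} is a nonempty set $C\subseteq V(P)$ that is connected in the underlying graph and is entered by no arc. Let $\partial C$ be the set of its out-neighbours outside $C$.

On a shortest undirected path in $P[C]$, no vertex has arcs to both of its neighbours on the path. So any two vertices of $C$ reach a common vertex, and $P[C]$ has a unique sink strong component $S$. The components $C_1,\dots,C_p$ of $P[C]-S$ are pieces. Each $\partial C_j$ meets $S$ and is contained in $S\cup\partial C$.

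Moreover, every $s\in S$ has an arc to every $a\in\partial C$. Indeed, if $u\to a$ and $u\to u'\in C$, then $u'$ and $a$ are adjacent, and so $u'\to a$. This propagates along a directed path to $s$.

\emph{Copies.}
A \emph{copy} of $C$ is an injection $\eta\colon C\cup\partial C\to V(G)$ that preserves the labels on $C$ and maps each arc with tail in $C$ to an arc of $D$ with the same label. Its \emph{interior} is $\eta(C)$, and its \emph{trace} is its restriction to $\partial C$.

We define active and kept copies by induction on $|C|$. A copy of $C$ is \emph{active} if its restriction to each $C_j\cup\partial C_j$ is kept. For each trace we \emph{keep} $K_C$ active copies with this trace, or all of them if there are fewer. The constant $K_C$ is chosen below.

Given $\eta(s)$ for one $s\in S$, there are boundedly many active copies $\eta$, and we can list them. We follow arcs to choose $\eta$ on $S\cup\partial C$, and then choose a kept copy of each $C_j$. Since a copy of $C_j$ determines $\eta(s)$ for some $s\in S$, induction shows that each vertex lies in the interior of a bounded number $c_C$ of active copies. Put $K_C=2kc_C+1$.

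Whether $\eta$ is an active copy depends only on the labels and out-arcs of $\eta(S)$, and on kept copies of the $C_j$ whose traces meet $\eta(S)$. So after an update it suffices to recompute, in order of increasing $|C|$, the active copies for which $\eta(S)$ meets a set of bounded size. The image of a trace lies in an out-neighbourhood of $D$, so it is a clique of $D_{k^2+1}$. We can therefore group copies by trace using Lemma~\ref{lem:dict}. Thus we maintain the kept copies of all pieces of all patterns.

\emph{Replacement.}
Let $\eta$ be a copy of $C$. Let $Z\supseteq\eta(\partial C)$ be disjoint from $\eta(C)$, with $|Z|\le2k-|C|$. We claim that some kept copy with the same trace has interior disjoint from $Z$. By induction, replace $\eta$ on $C_1,\dots,C_p$ in turn by kept copies, each time avoiding $Z$ and the current image of $C\setminus C_j$. The result is an active copy whose interior avoids $Z$. If it is not kept, then $K_C$ copies with its trace are kept, and the interiors of at most $2kc_C$ of them meet $Z$. This proves the claim.

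\emph{The expansion.}
Add functions that list, for each vertex $v$, its out-neighbours in $D$ and the vertices of all kept copies whose trace has $v$ as a root, in the sense of Lemma~\ref{lem:dict}. Pad these lists with $v$. Add constants listing the vertices of the kept copies with empty trace; unused constants name any vertex. Any two vertices of an active copy are joined by a path through its interior, so the expansion is routed.

Suppose $\psi(\bar a,b)$ holds. Let $Y$ be the set of values of the subterms containing $y$, and $B$ the set of values of the other subterms. Start with $D_0[Y]$. While some vertex has two non-adjacent out-neighbours, add an arc between them, taking the $j$th added arc from $D_j$. This yields a pattern $P\subseteq D$ on $Y$.

Let $A$ be the set reachable from $B\cap Y$ in $P$. Each component $C$ of $P-A$ is a piece with $\partial C\subseteq A$, and the identity is a copy of it. Replace these copies in turn by kept ones, each time avoiding $B$ and the current image of $Y\setminus C$. We obtain an injection $\iota$ on $Y$ that fixes $A$, sends $Y\setminus A$ outside $B$, and preserves all arcs and labels of $P$.

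Since $P$ contains $D_0[Y]$, we have $f(\iota(u))=\iota(v)$ whenever $f(u)=v$ with $u,v\in Y$. So $t(\iota(b))=\iota(t(b))$ for every subterm $t(y)$. All atoms of $\psi$ therefore keep their truth values, and $\psi(\bar a,\iota(b))$ holds. Finally, $\iota(b)$ lies in $A$, or in a kept copy whose trace is empty or has a root in $A$. Hence it is the value at $\bar a$ of a term of bounded depth. Let the $t_j$ be all such terms.
\end{proof}

The graph $G$ is routed. Listing out-neighbours by functions makes adjacency quantifier-free definable in a routed structure. Repeated use of Lemma~\ref{lem:skolem} turns $\phi(\bar x)$ into a quantifier-free formula over a routed structure, which can be tested in constant time. Applying the lemma also to the variables of $\bar x$ gives finitely many tuples of closed terms, one of which satisfies $\phi$ if any tuple does. This proves the implication.\qed

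\subsection{Proof of implication $(2)\to(1)$}

We use the following answer to a question of Brodal and Fagerberg~\cite{BF}.

\begin{theorem}[\cite{Orient}]\label{thm:flips}
For every fixed $b\ge1$, keeping an $n$-vertex forest oriented with out-degree at most $b$, under edge insertions and deletions, requires $\Omega_b(2^{\log^*n})$ amortised edge reversals per update. This holds even if all updates are known in advance.
\end{theorem}

Suppose condition 2 holds and $\CC$ contains the exact $r$-subdivisions of all trees. We can then keep the exact $r$-subdivision of any dynamic forest $F$, with its principal vertices coloured, using $O(r+1)$ updates per update of $F$. Take the data structure for the formula saying that $z$ has two distinct red neighbours in $F$. Between updates of $F$, no vertex is red.

Let $t$ bound the total time of two recolourings and one query. Say that $x$ \emph{sees} $z$ if the record of $z$ is reachable along at most $t$ pointers from the record of $x$ or from a register. Each vertex sees at most $s$ vertices, for a constant $s$.

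At most one neighbour of $z$ in $F$ fails to see $z$. Indeed, if two neighbours $x,y$ are coloured red, the query must return $z$. During these three operations, every previously existing record that is reached was within $t$ pointers of $x$, $y$ or a register before they began.

Call an edge of $F$ \emph{one-sided} when exactly one of its ends sees the other. Orient each edge away from the end that saw the other when the edge was last one-sided. Before it first becomes one-sided, use the direction it will have then; if that never happens, use a fixed direction. If $z\to x$, then either $z$ sees $x$, or neither sees the other. So all out-degrees are at most $s+1$.

Suppose an edge is reversed from $x\to z$ to $z\to x$. Since the edge was previously one-sided, there has been an update of $F$ before which $z$ did not see $x$ and after which it did. Charge the reversal to this update and the vertex $x$. Each such pair is charged at most once, because at most one neighbour of $x$ failed to see $x$. Moreover, $x$ is within $t$ pointers of the target of a pointer written during that update, so there are boundedly many choices of $x$. The number of reversals is thus $O(1)$ per update, contradicting Theorem~\ref{thm:flips}.\qed

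\section{Open problems}

Theorem~\ref{thm:char} concerns the dynamic problem and gives no new static lower bound. An unconditional static analogue would separate $\mathsf P$ from $\mathsf{PSPACE}$.

We have not treated dense classes. Can every hereditary class that satisfies an elementary version of the bounded rank condition of~\cite{GPSST} be maintained with elementary update time?

Finally, the lower bound in Theorem~\ref{thm:const} is for pointer machines that must return a vertex. We do not know whether some fixed sentence requires superconstant update time on forests in the cell-probe model.

\end{document}
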